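# A short, self-contained proof of the multiperiod knapsack theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Birge and Gupta gave approximation schemes for multiperiod knapsack, using four algorithms and knapsack results of Chan and Jin. We obtain all their bounds, for hard and soft capacities, from one short dynamic program over the periods, and we improve the dependence on the number of periods. We also prove the required single-period result directly, by a pigeonhole exchange argument. Finally, we give a short proof of their guarantee for stochastic capacities.

## 1. Problems and results

There are $n\ge2$ items, with rewards $r_i>0$, sizes $q_i>0$ and deadlines $d_i\in\{1,\dots,T\}$. The cumulative capacities are $0=c_0\le c_1\le\dots\le c_T$. As in [GBG], every period contains an item, so $T\le n$. Write $r(S)$ and $q(S)$ for sums over a set $S$, and let $S_t=\{i\in S:d_i\le t\}$.

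* **Hard problem (MPBKP).** Maximize $r(S)$ subject to $q(S_t)\le c_t$ for all $t$.
* **Soft problem (MPBKP-S).** We may buy $y_t\ge0$ extra units in period $t$, at price $B_t>0$. Maximize $r(S)-\sum_t B_ty_t$ subject to $q(S_t)\le c_t+y_1+\dots+y_t$ for all $t$.
* **Stochastic problem (MPBKP-SS).** This is the soft problem with $(c_t)$ drawn from a given distribution on $|\Omega|$ scenarios. We choose $S$ before the draw and $y$ after it, and maximize the expected value.

We count arithmetic operations, and $\tilde O$ hides powers of $\log(n/\varepsilon)$.

### Previous results

The main theorem of Gao, Birge and Gupta [GBG, Theorem 1] is a deterministic $(1+\varepsilon)$-approximation for the hard problem in time
$$\tilde O\Big(\min\Big\{n+\frac{T^{3.25}}{\varepsilon^{2.25}},\ n+\frac{T^2}{\varepsilon^3},\ \frac{nT}{\varepsilon^2},\ \frac{n^2}{\varepsilon}\Big\}\Big).$$
Their Theorem 2 gives time $O(\frac{n\log n}{\varepsilon}\min\{T/\varepsilon,n\})$ for the soft problem. Their Theorem 3 is part (c) below. I know of no other proof of these theorems in full. The hard problem is job sequencing with deadlines, for which the bound $O(n^2/\varepsilon)$ goes back to Sahni [S].

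For $T=1$, the main theorem contains Jin's $\tilde O(n+\varepsilon^{-9/4})$ bound for knapsack [J], which [GBG] cite. Jin's proof uses a multilevel number-theoretic construction and a subset-sum approximation scheme.

Knapsack now has $\tilde O(n+\varepsilon^{-2})$ schemes [CLMZ, M] and a randomized $\tilde O(n+\varepsilon^{-1.981})$ scheme [CLMZ2]. These rest on dense subset-sum theorems. Vaughn [V] derives the relevant additive statement from Kneser's theorem.

### This paper

**Theorem.** *There are deterministic algorithms with the following guarantees.*

**(a)** *A $(1+\varepsilon)$-approximation for the hard problem, within any one of the time bounds*
$$O\Big(\frac{n^2}{\varepsilon}\Big),\qquad O\Big(\frac{nT\log n}{\varepsilon^2}\Big),\qquad \tilde O\Big(n+\frac{T}{\varepsilon^{9/4}}+\frac{T^2}{\varepsilon^2}\Big).$$

**(b)** *A $(1+\varepsilon)$-approximation for the soft problem, within either of the first two bounds.*

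**(c)** *A greedy $2$-approximation for the stochastic problem with equal sizes, in time $O(n^2T|\Omega|)$.*

The third bound in (a) implies both $\tilde O(n+T^{3.25}/\varepsilon^{2.25})$ and $\tilde O(n+T^2/\varepsilon^3)$. So the theorem contains all three theorems of [GBG], with arbitrary prices $B_t$. The third bound and the proof are new. The proof makes three simplifications.

1. **One dynamic program replaces four algorithms.** Only this program needs accuracy about $\varepsilon/T$. Its single-period inputs need only accuracy $\varepsilon$.
2. **The same inputs work for soft capacities.** Whenever a minimal optimum accepts two or more items together, it keeps at least half of their reward. This replaces the separate analysis of large and small items in [GBG].
3. **An elementary exchange lemma gives the exponent $9/4$.** Lemma 4 removes the need for Jin's construction and for dense subset-sum theorems.

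Sections 2 and 3 replace the arguments that [GBG] give for their Theorems 1 and 2. Section 4 replaces the results they cite. A reader who accepts Jin's theorem, as they do, can skip Sections 4.1–4.3.

Several ideas are borrowed. Interval trimming is from [S], and combining greedy with a profit table is from [IK]. The use of several profit grids is from Chan [C]; see also [DJM]. Blocks with few distinct profits are from [DJM, CLMZ]. The two-neighbour exchange in Section 5 is from [GBG].

Throughout, it suffices to obtain value $(1-O(\varepsilon))\mathrm{OPT}$ and then rescale $\varepsilon$. A computed set is stored as its total size, its total reward and a back-pointer. Only the final answer is expanded.

## 2. One dynamic program

Put $\beta_t=\min(B_1,\dots,B_t)$ and $\beta_{T+1}=0$. A set $S$ forces us to buy at least
$$Y_t=\max_{0\le s\le t}\big(q(S_s)-c_s\big)$$
units by time $t$. Since $\beta_t$ is nonincreasing, summation by parts gives
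$$\sum_t B_ty_t\ \ge\ \sum_t\beta_ty_t\ \ge\ \sum_t(\beta_t-\beta_{t+1})Y_t\ =\ \sum_t\beta_t(Y_t-Y_{t-1}).\tag{1}$$
Equality holds if, for each $t$, we buy $Y_t-Y_{t-1}$ units in the cheapest period up to $t$. Let $f(S)$ be $r(S)$ minus this minimum cost.

Equivalently, $f(S)$ is the total gain of the following process. We carry a *stock* $z$ of unused capacity, to which period $t$ adds $c_t-c_{t-1}$. Accepting a set $X$ of items with deadline $t$
$$\text{gains}\quad r(X)-\beta_t\,(q(X)-z)^+\qquad\text{and leaves stock}\quad (z-q(X))^+.$$
The hard problem is this process with $\beta_t=\infty$ and $\infty\cdot0=0$. In both problems we have **monotonicity**: more stock, or a smaller $q(X)$, never increases a present or future payment.

**Lemma 1.** *Let $G_1,\dots,G_k$ be disjoint groups of items, each with a common deadline, listed in deadline order. Let $M_j$ be a family of subsets of $G_j$ that contains $\emptyset$. In time $O(\frac k\varepsilon\sum_j|M_j|)$ we can find $S$ such that*
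$$f(S)\ge f(X_1\cup\dots\cup X_k)-\varepsilon\,\mathrm{OPT}\qquad\text{for all choices }X_j\in M_j.$$

*Proof.* Keep a list of solutions, each with its value and stock, starting with the empty solution. At step $j$, extend every listed solution by every member of $M_j$. Let $V\le\mathrm{OPT}$ be the largest value obtained, and cut $[0,V]$ into $\lceil k/\varepsilon\rceil$ equal intervals. For each interval, keep one solution with the most stock among those whose value lies in it. Keep the empty solution too, and discard the rest. The list has $O(k/\varepsilon)$ members, which gives the time bound.

We claim that after step $j$, some listed solution has at least the stock of $X_1\cup\dots\cup X_j$, and a value smaller by at most $j\varepsilon\,\mathrm{OPT}/k$. Take such a solution for step $j-1$ and extend it by $X_j$. By monotonicity, both comparisons are preserved. If the new value is negative, the empty solution is at least as good in both respects. Otherwise, the solution kept in its interval has at least as much stock and loses at most $\varepsilon V/k$. This proves the claim. Return the best solution after step $k$. ∎

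Make each item its own group, with $M_i=\{\emptyset,\{i\}\}$. This proves the bound $O(n^2/\varepsilon)$ in (a) and (b).

## 3. The other bounds in (a) and (b)

A *menu* for a group $G$ is a family of subsets of $G$ that contains, for every $X\subseteq G$, a set $X'$ with
$$q(X')\le q(X)\qquad\text{and}\qquad r(X')\ge(1-\varepsilon)\,r(X).$$
Section 4 proves the following single-period statement.

**Lemma 2.** *For $N$ items with rewards in a range $[\alpha,2\alpha)$, we can compute*

1. *a menu of $O(N/\varepsilon)$ sets, in time $O(N\log N+N/\varepsilon^2)$;*
2. *a menu of $\tilde O(1/\varepsilon)$ sets, in time $\tilde O(N+\varepsilon^{-9/4})$.*

**Preprocessing.** We may assume $r_i\le\beta_{d_i}q_i$ for all $i$. Otherwise, lower each offending reward to $\beta_{d_i}q_i$, and add those items to the final answer. Adding them never hurts, under either the old or the new rewards. So restoring the rewards raises the answer and the optimum by the same amount.

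Let $P=\max(0,\max_if(\{i\}))$. The stock in period $t$ is at most $c_t$, so accepting item $i$ gains at most $f(\{i\})$. Hence $P\le\mathrm{OPT}\le nP$. If $P=0$, return $\emptyset$. Otherwise delete all items with $r_i<\varepsilon P/n$, which loses at most $\varepsilon\,\mathrm{OPT}$.

Call an item *huge* if $r_i>nP$. The huge items of each deadline form one group. Group the other items by deadline and by $\lfloor\log_2r_i\rfloor$. This gives $k=O(T\log(n/\varepsilon))$ groups $G_j$.

Let $S^*$ be an inclusion-minimal optimum on the remaining items, and put $X_j=S^*\cap G_j$.

**Hard capacities.** A huge item is infeasible even alone, so delete the huge groups. Let $M_j$ be a menu for $G_j$. Replacing each $X_j$ by its menu set preserves feasibility and loses at most $\varepsilon\,\mathrm{OPT}$. So Lemma 1 finds a solution of value at least $(1-3\varepsilon)\mathrm{OPT}$.

**Soft capacities.** Let $M_j$ consist of $\emptyset$, the singletons of $G_j$ and, if $G_j$ is not huge, a menu for $G_j$.

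Process $S^*$ group by group, and let $g_j$ be the gain from $X_j$. By optimality and monotonicity, no subset of $X_j$ would gain more than $g_j$ at that step. In particular $g_j\ge0$. Also $\sum_jg_j\le\mathrm{OPT}$.

For each $i\in X_j$, the set $X_j\setminus\{i\}$ fits in the available stock. Otherwise, dropping $i$ would save $\beta_{d_i}q_i\ge r_i$, contradicting the choice of $S^*$. Thus $g_j\ge r(X_j)-r_i$. Taking $i$ of least reward gives
$$r(X_j)\le2g_j\qquad\text{whenever }|X_j|\ge2.$$
Since $g_j\le nP$, it follows that $|X_j|\le1$ in every huge group.

Replace each $X_j$ with $|X_j|\ge2$ by its menu set. The other $X_j$ already belong to $M_j$. Payments do not increase, and the reward lost is at most $2\varepsilon\sum_jg_j\le2\varepsilon\,\mathrm{OPT}$. So Lemma 1 finds a solution of value at least $(1-4\varepsilon)\mathrm{OPT}$.

**Running time.** With Lemma 2(1), we have $\sum_j|M_j|=O(n/\varepsilon)$ in both problems, and the total time is $O(nT\log(n/\varepsilon)/\varepsilon^2)$. This is the second bound if $1/\varepsilon\le n$. If $1/\varepsilon>n$, the first bound already implies the second.

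With Lemma 2(2), the hard problem takes time $\tilde O(n+k\varepsilon^{-9/4}+k^2\varepsilon^{-2})$. This is the third bound. ∎

## 4. Proof of Lemma 2

Let $E=\Theta(1/\varepsilon)$ be a sufficiently large power of $16$. Give item $i$ the integer *profit* $p_i=\lfloor Er_i/\alpha\rfloor\in[E,2E)$.

Say that a family *serves $X$ with loss $\lambda$* if it contains a set $X'$ with $q(X')\le q(X)$ and $p(X')\ge p(X)-\lambda$. It suffices to serve every $X$ with loss $O(|X|)$, because then
$$r(X')\ \ge\ r(X)-O(\alpha|X|/E)\ \ge\ (1-O(1/E))\,r(X).$$

Number the items so that $\rho_i=q_i/p_i$ is nondecreasing, and put $\rho_0=0$. Then
$$q(X)=\sum_{k=1}^N(\rho_k-\rho_{k-1})\;p(X\cap[k,N]).\tag{2}$$
So if $X'$ has no more profit than $X$ in every suffix $[k,N]$, then $q(X')\le q(X)$.

This applies to the longest prefix of profit at most $p(X)$. Hence the $N+1$ prefixes serve every $X$ with loss $2E$, which handles all sets with $|X|>E$.

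For the other sets, the textbook dynamic program finds a set of least size for each attainable profit up to $2E^2$. It takes time $O(NE^2)$ and produces at most $2EN$ sets. **This proves part 1.**

For part 2 we must serve the sets with $|X|\le E$ faster. They need only the $E$ smallest items of each profit, so we may assume $N\le E^2$. We prove the following.

> **Claim.** For each $m\in\{1,4,16,\dots,E\}$, in time $\tilde O(E^{9/4})$ we can compute a family that serves all sets of at most $m$ items with loss $O(m)$.

Given the Claim, take the union of these families and the original prefixes. Keep $\emptyset$ and one set of least size in each reward range $[\alpha(1+\varepsilon)^j,\alpha(1+\varepsilon)^{j+1})$. This leaves $\tilde O(1/\varepsilon)$ sets and proves part 2, after rescaling $\varepsilon$.

The Claim needs two lemmas. The first gives a fast algorithm when there are few distinct profits. The second lets us reduce to that case.

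### 4.1 Few distinct profits

We allow negative sizes and profits here, because they will represent removals.

**Lemma 3.** *Suppose $N$ items have arbitrary real sizes and at most $D$ distinct profits, all with $E\le|p|\le2E$. Let $\ell\ge1$. In time $\tilde O(N+D\ell E/\sqrt m)$ we can serve all sets of at most $\ell$ items with loss $2\ell+6m$.*

*Proof.* Put $s=\sqrt m\le E/2$, and define the units
$$u_j=s(1+j/E)\in[s,2s],\qquad j=0,\dots,2s.$$
For a profit $p$, let $b=\lfloor|p|/s\rfloor$, so that $E/2\le bs\le2E$. The numbers $bu_0,\dots,bu_{2s}$ start at $bs\le|p|$, increase in steps of at most $2$, and reach at least $bs+s>|p|$. So some multiple $\tilde p=\pm bu_j$ lies in $[p-2,p]$. Assign $p$ to phase $j$.

Process the nonempty phases in turn. In phase $j$, keep a table whose labels are the multiples of $u_j$ in $[-10\ell E,10\ell E]$. Entry $v$ is either vacant or holds a set of profit at least $v$. Let $A(v)$ be the size of that set, or $\infty$ if the entry is vacant. Initially only entry $0$ is filled, with $\emptyset$.

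On entering a phase, round all labels down to the new grid. Keep a set of least size for each label that is in range. Then, for each profit $p$ of the phase, update the table by
$$A_{\rm new}(v)=\min_x\big\{A(v-x\tilde p)+Q(x)\big\},$$
where $Q(x)$ is the total size of the $x$ smallest items of profit $p$.

Along each progression with difference $\tilde p$, this update is a $(\min,+)$-convolution with the convex sequence $Q$. Such a convolution takes near-linear time by a standard method (see [A, C]). A scan identifies the finite outputs. For these, convexity makes the first optimal source index nondecreasing in the output index, so we solve the middle output and recurse on both sides.

There are at most $D$ phases and $D$ updates, and the table has $O(\ell E/s)$ entries. This gives the time bound.

Now fix $X$ with $|X|\le\ell$. Follow the label obtained by choosing, at each update, the number $x$ of items of profit $p$ in $X$. This label falls below the profit of the processed part of $X$ by at most
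$$2\ell+(2s+1)\,2s\le2\ell+6m,$$
and never exceeds that profit. So it stays in range. By induction, its entry has size at most that of the processed part of $X$. The final entry therefore serves $X$. ∎

If $m\le\sqrt E$, Lemma 3 with $D=E$ and $\ell=m$ takes time $\tilde O(E^2\sqrt m)\le\tilde O(E^{9/4})$, which proves the Claim. From now on assume $m>\sqrt E$, and put $h=2\sqrt E$.

### 4.2 The exchange lemma

**Lemma 4.** *For every set $X$ there is a set $X'$ with*
$$q(X')\le q(X),\qquad p(X)-m\le p(X')\le p(X),$$
*and a split of $[1,N]$ into consecutive, possibly empty intervals $H,J,L$, such that*
$$|H\setminus X'|\le2h,\qquad|L\cap X'|\le2h,\qquad J\text{ has fewer than }2hE/m\text{ distinct profits}.$$

*Proof.* Let $H$ be the longest prefix with $|H\setminus X|\le2h$. Let $L$ be the longest suffix of the remainder with $|L\cap X|\le2h$. Let $J$ be the interval between them. If $J$ has fewer than $2hE/m$ distinct profits, take $X'=X$.

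Otherwise $J$ is nonempty, so $|H\setminus X|=|L\cap X|=2h$. Cut $[E,2E)$ into $E/m$ ranges of length $m$. By pigeonhole, $J$ contains a set $Z$ of $2h$ items whose profits are distinct and lie in one range.

Rank $Z$ by increasing profit. For $0\le i\le h$, let $Z_i$ consist of the items of ranks $i+1,\dots,i+h$. Then
$$h\le p(Z_{i+1})-p(Z_i)\le m,\qquad\text{so}\qquad p(Z_h)-p(Z_0)\ge h^2>2E.\tag{3}$$
Both $Z_i$ and $Z\setminus Z_i$ have $h$ items, so
$$\max\{p(Z_i),\,p(Z\setminus Z_i)\}\ <\ 2hE\ \le\ \min\{p(H\setminus X),\,p(L\cap X)\}.\tag{4}$$

Consider the sets $X_{a,i}=([1,a]\setminus Z)\cup Z_i$. By (4), $p(X_{0,0})\le p(X)<p(X_{N,0})$. Choose $a$ with $p(X_{a,0})\le p(X)<p(X_{a+1,0})$. One item has profit less than $2E$, so (3) gives $p(X)<p(X_{a,h})$. Each step in $i$ adds at most $m$. Hence some $X'=X_{a,i}$ satisfies $p(X)-m\le p(X')\le p(X)$.

To get $q(X')\le q(X)$ from (2), we check that $X'$ has no more profit than $X$ in each suffix $[k,N]$.

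* Suppose $k>a$. Then $X'\cap[k,N]\subseteq Z_i$. If this set is nonempty, then $[k,N]$ meets $J$ and so contains $L$. Now (4) gives the inequality.
* Suppose $k\le a$. Then $[1,k-1]\setminus X'\subseteq Z\setminus Z_i$. If this set is nonempty, then $[1,k-1]$ meets $J$ and so contains $H$. By (4), in either case $X'$ has at least as much profit as $X$ in $[1,k-1]$. Subtract this from $p(X')\le p(X)$.

Finally, the split $[1,a],\ \emptyset,\ [a+1,N]$ has the required properties for $X'$. ∎

### 4.3 Proof of the Claim for $m>\sqrt E$

Put $D=4E^{5/4}/\sqrt m$, so that $D\ge4E^{3/2}/m=2hE/m$. Cut $[1,N]$ into blocks from left to right, closing each block as soon as it has $D$ distinct profits. A *window* $W$ is a block together with the next block, if there is one. Let $F_W$ be the set of items before $W$.

Let $|X|\le m$, and take $X',H,J,L$ from Lemma 4. The interval $J$ contains no closed block. So some window $W$ has only items of $H$ before it and only items of $L$ after it. Moreover,
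$$|X'|\le p(X)/E\le2m,\qquad\text{and hence}\qquad|F_W|\le2m+2h\le6m.$$

The algorithm tries every window with $|F_W|\le6m$. It describes sets by *moves* from $F_W$. Removing an item of $F_W$ is a move with size $-q_i$ and profit $-p_i$. Adding any other item is a move with size $q_i$ and profit $p_i$. For the window found above, $X'$ needs at most
$$\ell_W=\min(|W|,2m)+4h=O(m)$$
moves, of which at most $4h$ lie outside $W$.

Round the profits of all moves outside $W$ down to multiples of $m/\sqrt E$. This number divides $E$, so absolute profits stay in $[E,2E]$. The rounding costs $X'$ at most $4h\cdot m/\sqrt E=8m$. The number of distinct profits is now at most
$$2D+2(E^{3/2}/m+1)\le3D.$$
Apply Lemma 3 to the moves, with $\ell=\ell_W$. Rounding only lowered profits, so the resulting item sets, over all windows tried, serve $X$ with loss $O(m)$.

We try at most $1+6m/D=O(E^{1/4})$ windows. All but the last two lie within the first $6m$ items, and each item is in at most two windows. Since $h\le\min(2m,D)$, it follows that $\sum_W\ell_W=O(m)$. As $N\le E^2$, the total time is
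$$\tilde O\big(E^{1/4}N+DE\sqrt m\big)=\tilde O(E^{9/4}).$$
This proves the Claim and Lemma 2, and completes parts (a) and (b). ∎

## 5. Proof of (c)

Let every item have size $q$. Let $f$ now denote the expected value, and write $f(R\mid A)=f(A\cup R)-f(A)$. By (1), $r(S)-f(S)$ is a nonnegative combination of the functions
$$\mu(S)=\max_{0\le t\le\tau}\big(q|S_t|-c_t(\omega)\big),\qquad\tau\le T,\ \omega\in\Omega.$$

**Lemma 5.** *Let $R$ be disjoint from $A\cup A'$. Suppose that in every time interval in which an item of $R$ is due, at least as many items of $A'$ are due as items of $A$. Then $f(R\mid A')\le f(R\mid A)$.*

*Proof.* It suffices to show, for each $\mu$, that
$$\mu(A\cup R)+\mu(A')\le\mu(A)+\mu(A'\cup R).$$
Let $s$ and $t$ attain the two maxima on the left. If $|R_s|\le|R_t|$, evaluate the two terms on the right at $s$ and $t$ respectively. Otherwise an item of $R$ is due in $(t,s]$, so $|A_s|-|A_t|\le|A'_s|-|A'_t|$. In that case evaluate them at $t$ and $s$ respectively. ∎

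Taking $A\subseteq A'$ shows that $f$ is submodular.

The greedy algorithm starts with $A=\emptyset$. It repeatedly adds an item $i\notin A$ that maximizes $\gamma=f(\{i\}\mid A)$, as long as $\gamma\ge0$. It makes $O(n^2)$ evaluations of $f$, each in time $O(T|\Omega|)$ by (1).

For the analysis, we maintain a set $U$, disjoint from $A$, with
$$f(A)+f(A\cup U)\ge\mathrm{OPT}.\tag{5}$$
Initially $U$ is an optimum.

Suppose greedy adds $i$. If $i\in U$, let $C=\{i\}$. Otherwise, let $C$ consist of the at most two neighbours of $i$ when $U\cup\{i\}$ is sorted by deadline. Put $R=U\setminus C$.

Any time interval containing $d_i$ and a deadline from $R$ also contains a deadline from $C$. So Lemma 5 gives $f(R\mid A\cup C)\le f(R\mid A\cup\{i\})$. Submodularity and the greedy choice give $f(C\mid A)\le2\gamma$. Therefore
$$f(A\cup U)\ \le\ f(A)+2\gamma+f(R\mid A\cup\{i\})\ =\ \gamma+f(A\cup\{i\}\cup R).$$
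Thus (5) holds for the new pair $(A\cup\{i\},R)$.

When greedy stops, submodularity gives $f(U\mid A)\le0$. Then (5) gives $2f(A)\ge\mathrm{OPT}$. ∎
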